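\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of an Achievable Rate Region for the Broadcast Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Venkataramanan--Pradhan rate region for the two-receiver discrete memoryless broadcast channel with generalized feedback, with one necessary correction. The codebook is a random subset of the auxiliary sequences, and the same messages are sent in every block. The error analysis consists of one application of Jensen's inequality and the calculation of two expectations. The proof also shows that the separate constraint on the common rate can be deleted. The correction is needed because the original statement fails for some of the distributions it allows, as we show with a noiseless channel. It subtracts one term from each of two bounds. These terms vanish in all the examples of the original paper, and the corrected bound is tight in our counterexample.
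\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{I}{n} a two-receiver broadcast channel (BC) with generalized feedback, each input $X$ produces outputs $Y$ and $Z$ at the receivers and a third output $S$ at the transmitter. A common message of rate $R_0$ and private messages of rates $R_1,R_2$ are to be delivered. The classical inner bound without feedback is Marton's \cite{Marton}. Feedback is of no help if the channel is physically degraded \cite{ElGamal}, but Dueck \cite{Dueck} found a channel on which it does help. Kramer \cite{Kramer} gave a multi-letter inner bound. Single-letter inner bounds were obtained independently by Venkataramanan and Pradhan \cite{VP} and by Shayevitz and Wigger \cite{SW}.

This paper concerns the main theorem of \cite{VP}. The proof given there combines Marton coding with the Han--Costa scheme \cite{HanCosta}. It uses five families of codebooks, two covering lemmas, and a packing lemma that has to handle the dependence between the channel output and the unused codewords. The lemmas produce thirteen inequalities in five auxiliary rates. The region then comes from a Fourier--Motzkin elimination whose details are omitted. We know of no simpler proof in the literature.

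Dueck's channel illustrates the accounting behind our proof. Its input consists of three bits $X_0,X_1,X_2$. Receiver $i$ sees $X_0$ and $X_i\oplus N$, where $N$ is a fair noise bit that the transmitter learns through feedback. Let $X_1,X_2$ be fair bits, and let $X_0$ be the previous noise bit. Given its past, the transmitter has one bit of freedom in what it sends to each receiver. One step later, receiver $i$ has no uncertainty left about $X_i$. The difference, one bit, is the rate to that receiver. Every bound in our theorem is a difference of this kind: an entropy available to the transmitter, less the entropies left unresolved at the receivers.

Our contributions are as follows.
\begin{itemize}
\item We give a proof (Section \ref{sec:proof}) that uses only Jensen's inequality and the weak law of large numbers. It has a single encoding step per block and three auxiliary rates, which are chosen explicitly.
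\item We show that \cite[Theorem 1]{VP} is false in the generality in which it is stated, so no proof of the literal statement exists. For every allowed distribution, we prove its three sum-rate bounds as they stand and its two individual bounds with a correction term. Whenever the two terms vanish, we obtain the original statement in full.
\item We remove the constraint on $R_0$ alone. This constraint was the obstacle, noted in \cite{VP}, to comparing the region with that of \cite{SW}.
\end{itemize}

The region and the stationary chain that defines it are due to \cite{VP}, and the tools we combine are also known. Sampling from a target law restricted to a random set of sequences is the idea of the random binning method of Yassaee, Aref and Gohari \cite{OSRB}. Bounding the success probability of randomized encoders and decoders by Jensen's inequality is the technique of the same authors in \cite{YAG}. They apply it to Marton's region, and theirs is the closest earlier argument. Repeating a long message and decoding it from all blocks, without identifying the auxiliary sequences, comes from noisy network coding \cite{NNC}. Salek and Smith \cite{SalekSmith} also spread the end effects of a stationary chain over a long transmission, for the BC without feedback. General coding theorems for acyclic networks \cite{LeeChung,LiuLi} offer another route to block-Markov schemes, but we do not use them.

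\emph{Notation}: Boldface letters are sequences of length $n$. A distribution evaluated at boldface arguments means its $n$-fold product. Conditional distributions are fixed arbitrarily on conditioning events of probability zero. A tilde marks a variable of the preceding block. Logarithms are to base $2$.

Section \ref{sec:problem} states the theorem and Section \ref{sec:scheme} outlines the code. Section \ref{sec:examples} contains the counterexample and the comparison with \cite{SW}. The proof is in Section \ref{sec:proof}, which depends only on Section \ref{sec:problem}. Section \ref{sec:conc} concludes.

\section{Problem Statement and Main Result}\label{sec:problem}
The channel is memoryless, with finite alphabets and transition law $P_{YZS|X}$.

\begin{defi}
A code of length $N$ carries independent uniform messages $m_j\in\{1,\ldots,M_j\}$, $j=0,1,2$. The input at time $t$ is a function of the messages and $S^{t-1}$. Receiver $1$ estimates $(m_0,m_1)$ from $Y^N$, and receiver $2$ estimates $(m_0,m_2)$ from $Z^N$. A nonnegative triple $(R_0,R_1,R_2)$ is achievable if, for every $\epsilon>0$ and all large $N$, some code has $\frac1N\log M_j\ge R_j-\epsilon$ for each $j$ and probability at most $\epsilon$ that either receiver errs.
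\end{defi}

As in the proof in \cite{VP}, the auxiliary variables $A,B,C,U,V$ take finitely many values. We abbreviate
\begin{align*}
F&\triangleq(A,B,C,U,V), & \Omega&\triangleq(\tilde F,\tS),\\
D_1&\triangleq(\tA,\tC,\tY,Y), & D_2&\triangleq(\tB,\tC,\tZ,Z).
\end{align*}

\begin{defi}[\cite{VP}]\label{def:law}
Let $\mc P$ be the set of distributions
\[
P=P_{ABC}\,P_{UV|ABC}\,P_{X|F}\,P_{YZS|X}.
\]
For $P\in\mc P$, let $\mc Q(P)$ be the set of kernels $Q_{ABC|\Omega}$ whose output has law $P_{ABC}$ when $\Omega\sim P_{FS}$. Given $P$ and $Q\in\mc Q(P)$, the variables of two consecutive blocks have the joint law
\begin{equation}\label{eq:law}
P_{\tilde F\tilde X\tY\tZ\tS}\;Q_{ABC|\Omega}\;P_{UV|ABC}\,P_{X|F}\,P_{YZS|X},
\end{equation}
where the first factor is $P$. Each of the two blocks then has law $P$.
\end{defi}

The region is built from the following quantities, evaluated under \eqref{eq:law}:
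\begin{align*}
J_1&\triangleq I(\tU AC;Y\tY|\tA\tC)-I(\tV\tB\tS;AC|\tU\tA\tC),\\
J_2&\triangleq I(\tV BC;Z\tZ|\tB\tC)-I(\tU\tA\tS;BC|\tV\tB\tC),\\
J_1'&\triangleq I(\tU;C|\tA\tC)+I(\tU A;Y\tY|C\tA\tC)\\
&\quad-I(\tV\tB\tS B;A|C\tU\tA\tC),\\
J_2'&\triangleq I(\tV;C|\tB\tC)+I(\tV B;Z\tZ|C\tB\tC)\\
&\quad-I(\tU\tA\tS A;B|C\tV\tB\tC),\\
\mc T&\triangleq H(U|AC)+H(V|BC)-H(UV|ABC).
\end{align*}

\begin{thm}\label{thm:main}
Let $P\in\mc P$ and $Q\in\mc Q(P)$. Every nonnegative triple satisfying
\begin{align}
R_0+R_1&<J_1-I(U;\Omega|AC),\label{eq:r1}\\
R_0+R_2&<J_2-I(V;\Omega|BC),\label{eq:r2}\\
R_0+R_1+R_2&<J_1+J_2'-\mc T,\label{eq:r3}\\
R_0+R_1+R_2&<J_2+J_1'-\mc T,\label{eq:r4}\\
2R_0+R_1+R_2&<J_1+J_2-I(A;B|C\Omega)-\mc T\label{eq:r5}
\end{align}
is achievable. So is every point in the convex hull of the union of these regions.
\end{thm}
\begin{IEEEproof}
See Section \ref{sec:proof}.
\end{IEEEproof}

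\textbf{\emph{Remarks}}:
\begin{enumerate}
\item The statement in \cite[Theorem 1]{VP} differs from ours in two ways. It lacks the terms $I(U;\Omega|AC)$ and $I(V;\Omega|BC)$. It also has a further constraint $R_0<\min_{k\le5}\mc T_k$, where, after cancelling common terms,
\begin{align*}
\mc T_1&=H(AC|\Omega)-H(AC|\tU D_1),\\
\mc T_2&=H(BC|\Omega)-H(BC|\tV D_2),\\
\mc T_3&=\mc T_1+H(B|AC\Omega)-H(B|C\tV D_2),\\
\mc T_4&=\mc T_2+H(A|BC\Omega)-H(A|C\tU D_1),\\
\mc T_5&=\tfrac12\big(\mc T_1+\mc T_2-I(A;B|C\Omega)\big).
\end{align*}
\item Since $(U,V)-(A,B,C)-\Omega$ is a Markov chain,
\begin{equation}\label{eq:corr}
\begin{split}
I(U;\Omega|AC)&\le I(U;B|AC),\\
I(V;\Omega|BC)&\le I(V;A|BC).
\end{split}
\end{equation}
\item Constant $A,B$, with $C$ independent of $\Omega$, give Marton's region with a common message.
\end{enumerate}

\section{Coding Scheme}\label{sec:scheme}
We first describe the code informally. Iterating \eqref{eq:law} defines a stationary Markov chain. The transmitter imitates $n$ independent copies of this chain over $L$ blocks, using only sequences that belong to the codebooks of its messages. The messages stay the same throughout.

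\emph{Codebooks}: Each sequence $\mb c$ is kept with probability $2^{-nr_0}$, each triple $(\mb a,\mb c,\mb u)$ with probability $2^{-nr_1}$, and each triple $(\mb b,\mb c,\mb v)$ with probability $2^{-nr_2}$. The three selections are repeated independently for every block and for every value of $m_0$, $(m_0,m_1)$ and $(m_0,m_2)$, respectively.

\emph{Encoding}: All five sequences of a block are drawn together from the transition law of the chain, restricted to the kept sequences. The restriction is harmless if there is enough entropy to pay for it. For example, $r_0+r_1$ must be less than $H(ACU|\Omega)$.

\emph{Decoding}: After the last block, receiver $1$ lists the message pairs whose codebooks contain a path of sequences $(\mb a,\mb c,\mb u)$ that fits its outputs. At each step, a path has about $2^{nH(\tU AC|D_1)}$ continuations. About $2^{nH(\tU A|CD_1)}$ of these use any given $\mb c$. Wrong messages are eliminated if the codebooks are sparse enough to offset this branching. The two ends of a path are unconstrained, but their cost does not grow with $L$.

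No receiver has to identify the sequences sent in a particular block. In \cite{VP} the constraint on $R_0$ comes from the need to do so, which is why it is absent here.

\section{Special Cases and Examples}\label{sec:examples}
\subsection{The Original Region}
\begin{corr}\label{cor:orig}
If $I(U;\Omega|AC)=I(V;\Omega|BC)=0$, then the region of \cite[Theorem 1]{VP} is achievable, even without its constraint on $R_0$.
\end{corr}

This is immediate from Theorem \ref{thm:main}. By \eqref{eq:corr}, the hypothesis holds for every $Q$ if $U-(A,C)-B$ and $V-(B,C)-A$ are Markov chains. In particular it holds if $P_{UV|ABC}=P_{UV|C}$. This includes the case of constant $A,B$, from which \cite[Corollary 1]{VP} and all the examples of that paper are derived.

\subsection{A Counterexample to the Uncorrected Statement}
\begin{prop}\label{prop:counter}
There are a channel, a distribution $P\in\mc P$ and a kernel $Q\in\mc Q(P)$ for which the region of \cite[Theorem 1]{VP} contains a triple that is not achievable.
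\end{prop}
\begin{IEEEproof}
The input $X$ consists of four bits. Receiver $1$ sees the first two, receiver $2$ sees all four, and $S$ is constant. By Fano's inequality, every achievable triple has $R_0+R_1\le2$.

Under $P$, let $C,B',B'',V$ be independent fair bits, let $A$ be constant, and put
\[
B=U=(B',B''),\qquad X=(C,B',B'',V).
\]
The kernel $Q$ sets $B'=\tB''$ and draws $B''$ and $C$ as fresh fair bits. It belongs to $\mc Q(P)$. Since $Y=(C,\tB'')$ and $\tY=(\tC,\tB')$, the pair $(Y,\tY)$ determines $(\tU,C)$. The pair $(Z,\tZ)$ determines all the variables.

Given $\tB$, the pair $(B,C)$ is independent of $\Omega$, and $C$ is independent of $\Omega$. Hence the subtracted terms in $J_1,J_2,J_1',J_2'$ vanish, and
\begin{align*}
J_1&=H(\tU C|\tC)=3, & J_2&=H(\tV BC|\tB\tC)=3,\\
J_1'&=H(\tU|C\tC)=2, & J_2'&=H(\tV B|C\tB\tC)=2.
\end{align*}
Also $\mc T=2+1-1=2$, $I(A;B|C\Omega)=0$, and $(\mc T_1,\ldots,\mc T_5)=(1,2,2,2,\frac32)$. The region of \cite{VP} is therefore
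\[
R_0<1,\qquad R_0+R_1+R_2<3,\qquad 2R_0+R_1+R_2<4,
\]
the two individual bounds being implied by the second of these inequalities. It contains $(\frac14,\frac94,\frac14)$, for which $R_0+R_1=\frac52>2$.
\end{IEEEproof}

In this example $I(U;\Omega|AC)=1$, so \eqref{eq:r1} reads $R_0+R_1<2$ and meets the converse. Thus the correction cannot be replaced by any smaller multiple of itself.

The error lies in \cite[Lemma 2]{VP}. There, $U$-codewords are drawn according to $P_{U|AC}$ and placed in bins of rate $R_1'-R_1$. A bin must contain a word that is jointly typical with $(\mb A,\mb B,\mb C)$. This requires $R_1'-R_1\ge I(U;B|AC)$, a condition that the lemma omits, along with its counterpart for $V$. The other conditions in \cite{VP} imply $R_0+R_1'<J_1$. Once repaired, that scheme is therefore limited to $R_0+R_1<J_1-I(U;B|AC)$, and similarly for receiver $2$. By \eqref{eq:corr}, Theorem \ref{thm:main} contains the repaired region.

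\subsection{Comparison with the Shayevitz--Wigger Region}
The region of \cite{SW} is specified by a law $P_{WUV}$, an input $X$ that is a function of $(W,U,V)$, and a test channel $P_{V_0V_1V_2|G}$, where $G\triangleq(W,U,V,S)$. Put
\begin{align*}
G_1&\triangleq I(WU;YV_1)-I(G;V_0V_1|Y),\\
G_1'&\triangleq I(U;YV_1|W)-I(G;V_1|V_0Y),
\end{align*}
and define $G_2,G_2'$ by replacing $(U,Y,V_1)$ with $(V,Z,V_2)$. The constraints of \cite{SW} imply the following ones (see also \cite[Appendix B]{VP}):
\begin{equation}\label{eq:sw}
\begin{split}
R_0+R_i&\le G_i,\qquad i=1,2,\\
R_0+R_1+R_2&\le\min\{G_1+G_2',\,G_2+G_1'\}\\
&\quad-I(U;V|W),\\
2R_0+R_1+R_2&\le G_1+G_2-I(U;V|W).
\end{split}
\end{equation}

\begin{corr}\label{cor:sw}
A nonnegative triple that satisfies \eqref{eq:sw} with strict inequalities satisfies \eqref{eq:r1}--\eqref{eq:r5} for some $P$ and $Q$.
\end{corr}

The choice of variables and the comparison of the five bounds are from \cite[Appendix B]{VP}. The only new point is that no constraint on $R_0$ remains to be checked. The Appendix gives the calculation.

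\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Preliminaries}
We first rewrite the region in terms of the entropies
\begin{align*}
h_0&\triangleq H(C|\Omega), & h&\triangleq H(F|\Omega),\\
h_1&\triangleq H(ACU|\Omega), & h_2&\triangleq H(BCV|\Omega),\\
\alpha_1&\triangleq H(\tU AC|D_1), & \alpha_2&\triangleq H(\tV BC|D_2),\\
\beta_1&\triangleq H(\tU A|CD_1), & \beta_2&\triangleq H(\tV B|CD_2).
\end{align*}
Expanding the mutual informations and using $H(\tU|\tA\tC)=H(U|AC)$ gives
\begin{align*}
J_1&=H(\tU AC|\tA\tC)-\alpha_1-H(AC|\tU\tA\tC)+H(AC|\Omega)\\
&=H(U|AC)+H(AC|\Omega)-\alpha_1,\\
J_1'&=I(\tU;C|\tA\tC)+H(\tU A|C\tA\tC)-\beta_1\\
&\quad-H(A|C\tU\tA\tC)+H(A|BC\Omega)\\
&=H(U|AC)+H(A|BC\Omega)-\beta_1,
\end{align*}
and symmetric formulas for $J_2,J_2'$. By \eqref{eq:law}, $h=H(ABC|\Omega)+H(UV|ABC)$. Moreover, $H(AC|\Omega)+H(BC|\Omega)-I(A;B|C\Omega)=h_0+H(ABC|\Omega)$. Hence \eqref{eq:r1}--\eqref{eq:r5} are exactly
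\begin{equation}\label{eq:entropy}
\begin{split}
R_0+R_i&<h_i-\alpha_i,\qquad i=1,2,\\
R_0+R_1+R_2&<h-\max\{\alpha_1+\beta_2,\,\alpha_2+\beta_1\},\\
2R_0+R_1+R_2&<h+h_0-\alpha_1-\alpha_2.
\end{split}
\end{equation}
Fix a nonnegative triple satisfying \eqref{eq:entropy}.

\begin{lem}\label{lem:rates}
There are $\delta>0$ and $r_0,r_1,r_2\ge0$ such that $r_0=0$ or $r_0<h_0$, and, for $i=1,2$,
\begin{gather}
r_0+r_i<h_i,\qquad r_0+r_1+r_2<h,\label{eq:enc}\\
r_0+r_i=R_0+R_i+\alpha_i+2\delta,\quad r_i\ge R_i+\beta_i+2\delta.\label{eq:dec}
\end{gather}
\end{lem}
\begin{IEEEproof}
Put $\lambda_i=R_0+R_i+\alpha_i$ and
\[
\nu=\min\{h_0,\ R_0+\alpha_1-\beta_1,\ R_0+\alpha_2-\beta_2\}.
\]
Then $\nu\ge0$, since $\alpha_i-\beta_i=H(C|D_i)$. The inequalities \eqref{eq:entropy} say that $\lambda_i<h_i$ and $\lambda_1+\lambda_2-\nu<h$. Choose $\delta>0$ so that they remain true with $5\delta$ added to their left sides. Take
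\[
r_0=\max\{\nu-\delta,0\},\qquad r_i=\lambda_i+2\delta-r_0.
\]
Either $r_0=0$ or $r_0=\nu-\delta<h_0$. The bound $r_0\le\nu$ gives \eqref{eq:dec}, and $r_0\ge\nu-\delta$ gives \eqref{eq:enc}.
\end{IEEEproof}

Let $\kappa$ be the size of the alphabet of $F$. Fix any integer $L$ with
\begin{equation}\label{eq:L}
(L-1)\delta\ge1+\log\kappa.
\end{equation}
The code has $L$ blocks of length $n$, and $M_j=\lfloor2^{n(L-1)R_j}\rfloor$.

Write $q\triangleq Q_{ABC|\Omega}P_{UV|ABC}$ for the conditional law of $F$ given $\Omega$. We use the same letter for its marginals. A \emph{history} is a tuple
\[
\tau=\big(\bom_1,\ (\mb f_l,\mb x_l,\mb y_l,\mb z_l,\mb s_l)_{l=1}^L\big),
\]
where $\mb f_l=(\mb a_l,\mb b_l,\mb c_l,\mb u_l,\mb v_l)$. We set $\bom_l=(\mb f_{l-1},\mb s_{l-1})$ for $l\ge2$. The \emph{reference law} of histories is
\[
P^*(\tau)=P_{FS}(\bom_1)\prod_{l=1}^Lq(\mb f_l|\bom_l)P(\mb x_l|\mb f_l)P(\mb y_l,\mb z_l,\mb s_l|\mb x_l).
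\]
Under $P^*$ the $n$ coordinates are i.i.d. Because $Q\in\mc Q(P)$, induction on $l$ shows that in each coordinate $(\Omega_l,F_l)$ has the law of $(\Omega,F)$, and that consecutive blocks have the law \eqref{eq:law}.

\subsection{Random Codebook Generation}
For all values of their arguments, with $1\le l\le L$, draw independent binary variables
\begin{gather*}
\xi_0(l,m_0,\mb c),\qquad \xi_1(l,m_0,m_1,\mb a,\mb c,\mb u),\\
\xi_2(l,m_0,m_2,\mb b,\mb c,\mb v),
\end{gather*}
which we call \emph{coins}. Each coin $\xi_j$ equals $1$ with probability $2^{-nr_j}$. All terminals know the coins.

Given the messages, a quintuple $\mb f=(\mb a,\mb b,\mb c,\mb u,\mb v)$ is \emph{admissible} in block $l$ if the three coins displayed above equal $1$. This has probability $p\triangleq2^{-n(r_0+r_1+r_2)}$.

\subsection{Encoding Operation}
The encoder begins by drawing $\bom_1$ privately from $P_{FS}$. At the start of block $l$ it knows $\bom_l$, and it computes
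\[
N_l\triangleq\frac1p\sum_{\mb f\text{ admissible in block }l}q(\mb f|\bom_l).
\]
If $N_l=0$, it fails and sends a fixed symbol from then on. Otherwise it selects an admissible $\mb f_l$ with probability $q(\mb f_l|\bom_l)/(pN_l)$. It then draws $\mb x_l$ from $P(\cdot|\mb f_l)$ and transmits it.

\subsection{Decoding Operation}
Receiver $1$ waits until it has $\mb y_1,\ldots,\mb y_L$. A \emph{path} is a sequence $(\mb a_l',\mb c_l',\mb u_l')_{l=1}^L$. Write $\mb d_l'=(\mb a_{l-1}',\mb c_{l-1}',\mb y_{l-1},\mb y_l)$. The path is \emph{plausible} if, for $l=2,\ldots,L$,
\begin{align}
P_{\tU AC|D_1}(\mb u_{l-1}',\mb a_l',\mb c_l'|\mb d_l')&\ge2^{-n(\alpha_1+\delta)},\label{eq:pl1}\\
P_{\tU A|CD_1}(\mb u_{l-1}',\mb a_l'|\mb c_l',\mb d_l')&\ge2^{-n(\beta_1+\delta)}.\label{eq:pl2}
\end{align}
The receiver lists a pair $(m_0',m_1')$ if some plausible path satisfies
\begin{equation}\label{eq:list}
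\xi_0(l,m_0',\mb c_l')=\xi_1(l,m_0',m_1',\mb a_l',\mb c_l',\mb u_l')=1
\end{equation}
for all $l$. It outputs a uniformly random member of its list, or $(1,1)$ if the list is empty.

Receiver $2$ acts independently in the same way, with $(B,V,Z)$ in place of $(A,U,Y)$ and index $2$ in place of $1$. Let $K_1,K_2$ be the sizes of the two lists.

\subsection{Error Analysis}
Fix the messages $(m_0,m_1,m_2)$. Let $P_c$ be the probability, averaged over the coins, that both receivers are correct. Call $\tau$ \emph{good} if $P^*(\tau)>0$ and the two paths $(\mb a_l,\mb c_l,\mb u_l)_l$ and $(\mb b_l,\mb c_l,\mb v_l)_l$ are plausible for its outputs. This property does not involve the coins.

For a fixed $\tau$, the quantities $N_l,K_1,K_2$ are functions of the coins. Suppose that $\tau$ is good and that every $\mb f_l$ is admissible. Given the coins, the system then follows $\tau$ with probability $P^*(\tau)/\prod_l(pN_l)$. Both lists contain the correct pair, so both receivers are then correct with probability $1/(K_1K_2)$.

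The event that every $\mb f_l$ is admissible has probability $p^L$. Let $\E_\tau$ denote expectation over the coins conditioned on this event. Thus $3L$ specified coins equal $1$, and all the others are \emph{free}: they are independent and have their original laws. Summing over good histories,
\begin{align}
P_c&\ge\sum_{\tau\text{ good}}P^*(\tau)\,\E_\tau\frac1{N_1\cdots N_LK_1K_2}\nonumber\\
&\ge\sum_{\tau\text{ good}}\frac{P^*(\tau)}{(\E_\tau N_1)\cdots(\E_\tau N_L)(\E_\tau K_1)(\E_\tau K_2)}.\label{eq:jensen}
\end{align}
The second line is Jensen's inequality for $1/(t_1\cdots t_k)=\exp(-\sum_j\ln t_j)$, which is convex on the positive orthant. It remains to bound the expectations in \eqref{eq:jensen}.

\begin{lem}\label{lem:enc}
$\E_\tau N_l\le1+\Delta_l$, where
\begin{align*}
\Delta_l&\triangleq(2^{nr_0}-1)\,q(\mb c_l|\bom_l)+2^{n(r_0+r_1)}q(\mb a_l,\mb c_l,\mb u_l|\bom_l)\\
&\quad+2^{n(r_0+r_2)}q(\mb b_l,\mb c_l,\mb v_l|\bom_l)+2^{n(r_0+r_1+r_2)}q(\mb f_l|\bom_l).
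\end{align*}
\end{lem}
\begin{IEEEproof}
Classify the quintuples $\mb f$ by the coins that they share with $\mb f_l$. If $\mb c\ne\mb c_l$, no coin is shared and $\mb f$ is admissible with probability $p$. These quintuples contribute $1-q(\mb c_l|\bom_l)$ to $\E_\tau N_l$.

Otherwise the set of shared coins is $\{\xi_0\}$, $\{\xi_0,\xi_1\}$, $\{\xi_0,\xi_2\}$ or $\{\xi_0,\xi_1,\xi_2\}$. Sharing $\xi_j$ multiplies the probability of admissibility by $2^{nr_j}$. The four classes have total $q$-probability at most $q(\mb c_l|\bom_l)$, $q(\mb a_l,\mb c_l,\mb u_l|\bom_l)$, $q(\mb b_l,\mb c_l,\mb v_l|\bom_l)$ and $q(\mb f_l|\bom_l)$, respectively. Adding the five contributions proves the lemma.
\end{IEEEproof}

\begin{lem}\label{lem:dec}
$\E_\tau K_i\le1+2^{L-n}$ for $i=1,2$.
\end{lem}
\begin{IEEEproof}
By symmetry take $i=1$. Fix a pair $(m_0',m_1')\ne(m_0,m_1)$ and a path. In \eqref{eq:list}, every coin $\xi_1$ is free, and the coin $\xi_0$ is free unless $(m_0',\mb c_l')=(m_0,\mb c_l)$. So \eqref{eq:list} holds for all $l$ with probability at most $\prod_{l=2}^Lw_l$, where
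\[
w_l=\begin{cases}2^{-nr_1}&\text{if }(m_0',\mb c_l')=(m_0,\mb c_l),\\
2^{-n(r_0+r_1)}&\text{otherwise.}\end{cases}
\]

We sum this product over the plausible paths. First choose the ends $(\mb a_1',\mb c_1',\mb u_L')$, in at most $\kappa^n$ ways. Then choose $(\mb u_{l-1}',\mb a_l',\mb c_l')$ for $l=2,\ldots,L$ in turn. At step $l$, the value of $\mb d_l'$ is already determined. By \eqref{eq:pl1} there are at most $2^{n(\alpha_1+\delta)}$ choices, and by \eqref{eq:pl2} at most $2^{n(\beta_1+\delta)}$ of them have $\mb c_l'=\mb c_l$. By \eqref{eq:dec}, the sum of $w_l$ over these choices is at most
\[
2^{-n(R_0+R_1+\delta)}+\mb 1\{m_0'=m_0\}\,2^{-n(R_1+\delta)}.
\]
There are at most $M_0M_1$ wrong pairs with $m_0'\ne m_0$, and at most $M_1$ with $m_0'=m_0$. The union bound and \eqref{eq:L} give
\begin{align*}
\E_\tau K_1-1&\le\kappa^nM_0M_1\,2^{-n(L-1)(R_0+R_1+\delta)}\\
&\quad+\kappa^nM_1\,2^{L-1}\,2^{-n(L-1)(R_1+\delta)}\\
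&\le2^L\kappa^n2^{-n(L-1)\delta}\le2^{L-n}.
\end{align*}
\end{IEEEproof}

Substituting the two lemmas into \eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:final}
P_c\ge\frac1{(1+2^{L-n})^2}\;\E_{P^*}\!\left[\frac{\mb 1\{\tau\text{ good}\}}{\prod_{l=1}^L(1+\Delta_l)}\right].
\end{equation}
Now let $n\to\infty$ with $L$ fixed. Under $P^*$, the weak law of large numbers shows that $-\frac1n\log$ of the four probabilities in $\Delta_l$ converge in probability to $h_0,h_1,h_2,h$. By Lemma \ref{lem:rates}, $\Delta_l\to0$ in probability; if $r_0=0$, its first term is identically zero. Likewise, along the true paths, $-\frac1n\log$ of the probabilities in \eqref{eq:pl1} and \eqref{eq:pl2} converge to $\alpha_1$ and $\beta_1$, and those of receiver $2$ converge to $\alpha_2$ and $\beta_2$. So $\tau$ is good with probability tending to one. The right side of \eqref{eq:final}, which does not depend on the messages, therefore tends to one.

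The random choices of the encoder and decoders can be generated from seeds that are independent of the messages, the coins and the channel. Fix coins and seeds for which the average error probability is at most its mean. This gives deterministic codes of length $nL$, with vanishing error probability and rates tending to $(1-1/L)R_j$. Other lengths are reached by adding fewer than $L$ idle channel uses. Since $L$ can be arbitrarily large, $(R_0,R_1,R_2)$ is achievable. Time sharing gives the convex hull, and the theorem is proved. \hfill$\blacksquare$

\textbf{\emph{Remarks}}:
\begin{enumerate}
\item The encoder reads the feedback only between blocks. Any fixed feedback delay can therefore be absorbed by idle channel uses.
\item The proof also covers countable auxiliary alphabets with $H(F)<\infty$. Require in addition that each of the two ends of a plausible path have probability at least $2^{-n(H(F)+1)}$ under $P$, and take $\kappa=2^{2H(F)+2}$.
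\end{enumerate}

\section{Conclusion}\label{sec:conc}
The Venkataramanan--Pradhan region, with its two individual bounds corrected and its constraint on $R_0$ removed, follows from the single estimate \eqref{eq:jensen}. In that estimate the history is fixed before the codebook is averaged. The unused coins are then independent, and only first moments are needed.

The price of this simplicity is delay. Our receivers decode after $L$ blocks, whereas those of \cite{VP} decode each message by the end of the following block. We have not determined whether the whole region of Theorem \ref{thm:main} can be reached with such a short decoding window.

\appendix[Proof of Corollary \ref{cor:sw}]
The bounds \eqref{eq:sw} involve the test channel only through $P_{V_0V_1|G}$ and $P_{V_0V_2|G}$. We may thus assume that $V_1$ and $V_2$ are independent given $(V_0,G)$. Set
\[
A=\tV_1,\qquad B=\tV_2,\qquad C=(\tV_0,W).
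\]
The kernel $Q$ applies the test channel to $\tilde G$, which is a function of $\Omega$, and draws $W$ independently from $P_W$. Take $P_{ABC}=P_{V_0V_1V_2}P_W$ and $P_{UV|ABC}=P_{UV|W}$, and keep the given input map. Then $Q\in\mc Q(P)$, and
\begin{align*}
h_1&=H(WU)+H(V_0V_1|G),\\
h&=h_1+H(V|W)+H(V_2|V_0G)-I(U;V|W),\\
h+h_0&=h_1+h_2-I(U;V|W).
\end{align*}
Dropping conditioning variables gives
\begin{align*}
\alpha_1&\le H(W|Y)+H(\tU\tV_0\tV_1|\tW\tY)=H(WUV_0V_1|Y)\\
&\le H(WU|YV_1)+H(V_0V_1|Y),\\
\beta_2&\le H(\tV\tV_2|\tV_0\tW\tZ)\le H(V|WZV_2)+H(V_2|V_0Z).
\end{align*}
Since $(V_0,V_1,V_2)-G-(Y,Z)$ is a Markov chain, it follows that
\[
h_1-\alpha_1\ge G_1,\qquad h-\alpha_1-\beta_2\ge G_1+G_2'-I(U;V|W).
\]
The same inequalities hold with the receivers exchanged. Finally, $h+h_0-\alpha_1-\alpha_2\ge G_1+G_2-I(U;V|W)$. Each bound in \eqref{eq:entropy} is therefore at least the corresponding bound in \eqref{eq:sw}. \hfill$\blacksquare$

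\begin{thebibliography}{13}
\bibitem{Marton}
K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, pp.~306--311, 1979.

\bibitem{ElGamal}
A.~El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~379--381, 1978.

\bibitem{Dueck}
G.~Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Inform. and Control}, vol.~46, pp.~1--15, 1980.

\bibitem{Kramer}
G.~Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, pp.~4--20, 2003.

\bibitem{VP}
R.~Venkataramanan and S.~S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' arXiv:1105.2311. Statements and numbering refer to the current arXiv version.

\bibitem{SW}
O.~Shayevitz and M.~Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~1329--1345, 2013.

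\bibitem{HanCosta}
T.~S. Han and M.~H.~M. Costa, ``Broadcast channels with arbitrarily correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~5, pp.~641--650, 1987.

\bibitem{OSRB}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, pp.~6760--6786, 2014.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\bibitem{NNC}
S.~H. Lim, Y.-H. Kim, A.~El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, pp.~3132--3152, 2011.

\bibitem{SalekSmith}
F.~Salek and G.~Smith, ``A single-letter characterization of the broadcast channel capacity region,'' arXiv:2612.20853, 2026.

\bibitem{LeeChung}
S.-H. Lee and S.-Y. Chung, ``A unified approach for network information theory,'' arXiv:1401.6023, 2014.

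\bibitem{LiuLi}
Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.
\end{thebibliography}
\end{document}
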